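# Stochastic exponentials for continuous filtrations in von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Doléans-Dade equation $dZ=Z\,dX$ for every semimartingale $X$ in a filtered finite von Neumann algebra, with no assumption of boundedness, continuity or independence. The solution is a limit in measure of ordered products, and it defines a bijection between additive and multiplicative semimartingales. We deduce a Hudson–Parthasarathy theorem for arbitrary tracial filtrations and a stochastic Stone theorem for integrable generators. We also show that the exponential may fail to exist for martingales in $L_p$, $p<2$, and that Itô's theorem on Lipschitz equations fails for bounded noncommutative martingales.

## Introduction

Let $X$ be a classical semimartingale with matrix values. The equation
$$Z_t=1+\int_0^t Z_{s^-}\,dX_s$$
has a unique solution, which is the limit in probability of the ordered products $\prod_k(1+X_{t_k}-X_{t_{k-1}})$; see [DD, Em]. This stochastic exponential links additive and multiplicative processes [Es, GJ, Sk]. Its operator version is the equation of motion of an open quantum system [HP].

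Junge and Perrin [JP] built Hardy spaces for continuous-time filtrations as a first step towards a theory of noncommutative semimartingales, including the convergence of stochastic integrals. We solve the equation above in that generality. The difficulty already appears for a martingale $M$, where
$$\Big\|\sum_k Z_{t_{k-1}}\,d_kM\Big\|_2^2=\sum_k\tau\big(|Z_{t_{k-1}}|^2\,d_kM\,d_kM^*\big).$$
Picard iteration works if the conditional variance of $M$ is dominated by a scalar measure. Classically, stopping times remove this restriction. In a von Neumann algebra they are not available, and Theorem 0.4 shows that some of their consequences are false.

The existence theorems known to us use additional structure.

- The calculi of [HP, BS] concern specific noises, and the representation-free calculus of [AFQ] assumes scalar bounds on the conditional variance.
- Hellmich, Köstler and Kümmerer [HKK, Kö] relate additive and multiplicative cocycles of a stationary noise when the covariance is bounded. Köstler conjectured that this boundedness can be greatly relaxed.
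- Jekel, Kemp and Nikitopoulos [JKN2] treat continuous $L_p$-integrators under local Lipschitz conditions, with applications to free and $q$-Brownian motions.
- Hopper and Tse [HT] construct unitary solutions with square-integrable coefficients for free Brownian noise, using an energy identity in place of Grönwall's lemma.

Let $\mathcal M$ be a von Neumann algebra with a normal faithful finite trace $\tau$. Let $(\mathcal M_t)_{0\le t\le1}$ be any increasing family of von Neumann subalgebras, with conditional expectations $\mathcal E_t$. We write $L_0(\mathcal M)$ for the algebra of affiliated operators, with convergence in measure. For $x\in L_0(\mathcal M)$ put
$$\kappa_s(x)=\tau(|x|^2\wedge1)+\big\|\mathcal E_s\big(x(1+|x|^2)^{-1}\big)\big\|_1 .$$
This is the quantity that appears in Kolmogorov's three series theorem. For a finite partition $\sigma$ of $[0,1]$, the notation $I\in\sigma$ means that $I=(I^-,I^+]$ is one of its intervals. Limits in $\sigma$ are taken along refinement, and products are ordered with time increasing to the right. Increments are written $X_I=X_{s,t}=X_t-X_s$ for $I=(s,t]$.

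We call a process $X_t\in L_0(\mathcal M_t)$ a *semimartingale* if
$$\lim_{\lambda\to0}\ \limsup_\sigma\ \sum_{I\in\sigma}\kappa_{I^-}(\lambda X_I)=0. \tag{0.1}$$
By Lemma 1.1, this includes every sum $M+A$ of an $L_2$-martingale and an adapted process of finite variation in $L_1$. No moment is required of the large jumps.

**Theorem 0.1.** *Let $X$ be a semimartingale and $s<t$. Then*
$$\operatorname{Exp}_{s,t}(X)=\lim_\sigma\prod_{I\in\sigma,\ I\subset(s,t]}(1+X_I)$$
*exists in measure. If $X$ is right continuous in measure, it suffices that the mesh tends to $0$. For each $y\in L_0(\mathcal M_0)$, the process $Y_t=y\operatorname{Exp}_{0,t}(X)$ is the unique solution of $dY=Y\,dX$, $Y_0=y$, and*
$$Y_t=y+\lim_\sigma\sum_{I\in\sigma,\ I\subset(0,t]}Y_{I^-}X_I . \tag{0.2}$$
*If $X=M+A$ as above, then $\tau\log(1+|\operatorname{Exp}_{0,1}(X)-1|^2)\le5\,(\|M_1-M_0\|_2^2+\operatorname{Var}_{L_1}A)$.*

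Solutions are defined in 3.3 by requiring that the one-step errors be negligible. Every uniformly bounded adapted process satisfying (0.2) is a solution in this sense.

A *multiplicative semimartingale* is a family $Z_{s,t}\in L_0(\mathcal M_t)$, $s<t$, such that $Z_{r,s}Z_{s,t}=Z_{r,t}$ and (0.1) holds with $Z_I-1$ in place of $X_I$. We do not assume that $Z_{s,t}$ is invertible.

**Theorem 0.2.** *The map $\operatorname{Exp}$ is a bijection from the semimartingales with $X_0=0$ onto the multiplicative semimartingales. Its inverse is*
$$\operatorname{Log}_t(Z)=\lim_\sigma\sum_{I\in\sigma,\ I\subset(0,t]}(Z_I-1).$$

The case of nilpotent $3\times3$ matrices yields the bracket $[X,Y]_t=\lim_\sigma\sum_{I\subset(0,t]}X_IY_I$ of two semimartingales. Brackets were constructed as weak limits along an ultrafilter in [JP], and as norm limits under stationarity or continuity assumptions in [Kö, JKN1]. Using the bracket we can describe the unitary case. Recall that an adapted process $U$ is a *quasimartingale* if $\sup_\sigma\sum_{I\in\sigma}\|\mathcal E_{I^-}(U_I)\|_1<\infty$.

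**Theorem 0.3.** (i) *The map $X\mapsto(\operatorname{Exp}_{0,t}(X))_t$ is a bijection from the semimartingales satisfying*
$$X_0=0,\qquad X+X^*+[X,X^*]=0$$
*onto the unitary quasimartingales starting at $1$.*

(ii) *For every self-adjoint semimartingale $H$, the products $\prod_{I\subset(0,t]}e^{iH_I}$ converge in $L_2$ to a unitary quasimartingale.*

Part (ii) is the noncommutative form of McKean's injection [Mc]. Part (i) removes the boundedness assumptions from Köstler's Stone theorem (Corollary 4.1).

Classically every local martingale has an exponential, and every Lipschitz equation is well posed. Neither statement survives.

**Theorem 0.4.** (i) *There is a martingale, bounded in $L_p$ for every $p<2$, whose products $\prod_{I\in\sigma}(1+X_I)$ do not converge in measure.*

(ii) *There are a self-adjoint martingale $X$ with $\|X_t\|_\infty\le1$ and partial isometries $u,v\in\mathcal M_0$ such that*
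$$dY=(uYu^*+vYv^*)\,dX$$
*has infinitely many bounded solutions with $Y_0=0$, and no adapted solution in $L_0$ with $Y_0=1$.*

Since $\mathcal H_p=L_p(\mathcal M)$ for $1<p<\infty$ by [JP], all martingales in $\mathcal H_p$, over all filtrations, have an exponential exactly when $p\ge2$.

The proofs have three ingredients. The main one is an inequality for ordered products, obtained from the Fuglede–Kadison determinant (Theorem 2.1). It replaces Grönwall's lemma, and its right-hand side is *linear* in the size of the increments, so it can be summed over a partition. The use of determinants to control triangular operators goes back to Matsaev; see [GK]. Secondly, reflection in a ball of $\mathcal M$ approximates martingales in operator norm by processes of finite variation. This is an operator version of the Skorokhod map, which Łochowski [Ło] used for real semimartingales. Thirdly, as in [JP], we combine an ultraproduct over partitions with a monotonicity property.

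Section 1 collects the tools. Section 2 compares products with sums, first in discrete and then in continuous time. Theorems 0.1 and 0.2 are proved in Section 3, Theorem 0.3 in Section 4 and Theorem 0.4 in Section 5. The Appendix lists some questions. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $C_\theta$ denotes a constant depending only on $\theta$.

## 1. Preliminaries

### 1.1. Measurable operators and determinants

The space $L_0(\mathcal M)$ is a complete metrizable topological $*$-algebra. We use the singular numbers $\mu_t(x)$ of [FK]. They satisfy
$$\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad \mu_t(axb)\le\|a\|\,\|b\|\,\mu_t(x).$$
For continuous increasing $f$ with $f(0)=0$, we have $\tau f(|x|)=\int f(\mu_t(x))\,dt$, and this quantity is lower semicontinuous in measure (Fatou's lemma). Let $\operatorname{rk}x$ be the trace of the support of $x$. It is subadditive, and $\operatorname{rk}(axb)\le\operatorname{rk}x$. We set
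$$\nu(x)=\tau(|x|^2\wedge1),\qquad \Phi(x)=\tau\log(1+x^*x)=\tau\log(1+xx^*),\qquad \|x\|_{\log}=\tau\log(1+|x|).$$
Note that $\nu(x+y)\lesssim\nu(x)+\nu(y)$. The functional $\|\cdot\|_{\log}$ is subadditive. The operators on which it is finite form a $*$-algebra containing $L_1$, and on this algebra the determinant $\exp\tau(\log|x|)$ is multiplicative [HS, DSZ].

The trace need not be normalized. Matrices over $\mathcal M$ carry the trace $\operatorname{Tr}\otimes\tau$, and rectangular matrices are padded with zeros.

For $v\ge0$ write $\beta\prec v$ if $\begin{pmatrix}v&\beta\\ \beta^*&v\end{pmatrix}\ge0$. Equivalently, $\beta=v^{1/2}cv^{1/2}$ for a contraction $c$. Such relations can be added, they imply $\|\beta\|_1\le\tau(v)$, and $a\prec|a|+|a^*|$ always holds.

### 1.2. The gauge $\kappa$

A *decomposition of $x$ at time $s$* is an identity $x=m+a+j$ with $m\in L_2$, $\mathcal E_sm=0$ and $a\in L_1$. Its *cost* is $\|m\|_2^2+\|a\|_1+\operatorname{rk}j$.

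**Lemma 1.1.** *Every decomposition of $x$ at time $s$ costs at least $\kappa_s(x)/8$. If $x\in L_0(\mathcal M_t)$ with $t\ge s$, some decomposition inside $L_0(\mathcal M_t)$ costs at most $2\kappa_s(x)$.*

*Proof.* From $\mu_{3t}(x)\le\mu_t(m)+\mu_t(a)+\mu_t(j)$ we get $\nu(x)\le6\|m\|_2^2+6\|a\|_1+3\operatorname{rk}j$. Put $h(x)=x(1+x^*x)^{-1}$. Then $\|h(x)\|_\infty\le1/2$ and
$$h(x)-h(y)=(1+xx^*)^{-1}\big[(x-y)-x(x-y)^*y\big](1+y^*y)^{-1}. \tag{1.1}$$
Hence $\|h(x)-h(y)\|_1\le2\min(\|x-y\|_1,\operatorname{rk}(x-y))$. Also $\|h(m)-m\|_1\le\|m\|_2^2/2$. So $\|\mathcal E_sh(x)\|_1$ is at most twice the cost.

For the second assertion take $m=h(x)-\mathcal E_sh(x)$ and $j=(x-h(x))\mathbf 1(|x|>1)$. Then $\|m\|_2^2\le\nu(x)$ and $\|a\|_1+\operatorname{rk}j\le\kappa_s(x)$. ∎

**Corollary 1.2.**

(i) *$\kappa_s(x^*)=\kappa_s(x)$ and $\kappa_s(x+y)\lesssim\kappa_s(x)+\kappa_s(y)$. For $b\in\mathcal M_s$ we have $\kappa_s(bx)\lesssim\max(1,\|b\|^2)\,\kappa_s(x)$.*

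(ii) *If $t_0<\dots<t_n$ and $x_k\in L_0(\mathcal M_{t_k})$, then $\kappa_{t_0}(\sum_kx_k)\lesssim\sum_k\kappa_{t_{k-1}}(x_k)$.*

(iii) *$\kappa_s(xy)\lesssim\nu(\theta x)+\nu(y/\theta)$ for all $\theta>0$.*

(iv) *$\kappa_s$ is continuous in measure, and $\kappa_s(x_i)\to0$ if and only if $x_i\to0$ in measure.*

*Proof.* The first two assertions follow from Lemma 1.1 and the orthogonality of martingale differences. For (iii) we may take $\theta=1$. Let $x_1=x\mathbf 1(|x|\le1)$ and $y_1=y\mathbf 1(|y|\le1)$, and use the decomposition $a=x_1y_1$, $j=xy-x_1y_1$. Assertion (iv) follows from (1.1). ∎

### 1.3. Ultraproduct techniques

Fix an ultrafilter $\mathcal U$ on the partitions which contains $\{\pi:\pi\supset\sigma\}$ for every $\sigma$. The tracial ultrapower $\mathcal M_{\mathcal U}\supset\mathcal M$ is filtered by the algebras $(\mathcal M_t)_{\mathcal U}$, and the conditional expectations act componentwise.

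Let $(x_\pi)$ be a family in $L_0(\mathcal M)$ which is bounded in measure. The elements $(x_\pi\mathbf 1(|x_\pi|\le n))^\bullet$ of $\mathcal M_{\mathcal U}$ form a Cauchy sequence for the rank distance. Call their limit $x=(x_\pi)^\bullet\in L_0(\mathcal M_{\mathcal U})$. Truncation changes the components by uniformly small ranks, so the usual properties pass from bounded families to these. The map $(x_\pi)\mapsto x$ is a $*$-homomorphism, it preserves adaptedness and positivity of matrices, and
$$\kappa_s(x)=\lim_{\pi,\mathcal U}\kappa_s(x_\pi),\qquad \|x\|_p\le\lim_{\pi,\mathcal U}\|x_\pi\|_p .$$
If $(x_\pi)$ is bounded in $L_2$, the truncations converge uniformly in $L_1$, and so $\mathcal E_tx=(\mathcal E_tx_\pi)^\bullet$.

## 2. Products and sums

We show here that, on the intervals of a fine partition, the product of the increments is close to their sum, uniformly over all further refinements. Both the exponential and the logarithm will follow from this fact.

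### 2.1. The discrete case

Let $(\mathcal M_k)_{0\le k\le n}$ be a finite filtration. For an adapted sequence $(d_k)$ we write $\kappa(d_k)=\kappa_{k-1}(d_k)$ and
$$Z_{p,q}=(1+d_{p+1})\cdots(1+d_q),\qquad Z_{p,p}=1.$$
The sequence is *standard* if $d_k=m_k+a_k$ with $m_k\in L_2(\mathcal M_k)$, $\mathcal E_{k-1}m_k=0$ and $a_k\in L_1(\mathcal M_k)$. We then put
$$\omega_k=\|m_k\|_2^2+\|a_k\|_1,\qquad \omega=\sum_k\omega_k .$$
By Lemma 1.1, $\kappa(\theta d_k)\lesssim\theta\omega_k$ for $0<\theta\le1$.

**Theorem 2.1.** *For a standard sequence we have $\Phi(Z_{0,n}-1)\le5\omega$. Moreover $Z_{0,n}-1=m+a$ with*
$$\mathcal E_0m=0,\qquad \|m\|_2^2+\|a\|_{\log}\le30\,\omega .$$

*Proof.* Put $\zeta=Z_{0,n}-1$. We first show that
$$\Phi(c+\zeta)\le\Phi(c)+5\omega\quad\text{for every contraction }c\in\mathcal M_0. \tag{2.1}$$
Fix $k$. Let $x=c+Z_{0,k-1}-1$ and $x'=c+Z_{0,k}-1=x+(x+1-c)d_k$. These operators are log-integrable. Set
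$$g=(1+xx^*)^{-1/2},\qquad w=g(x+1-c).$$
The row $(g,\,gx)$ is a coisometry with entries in $\mathcal M_{k-1}$, so $\|w\|_\infty\le\sqrt5$. Consider the rows
$$r=(g,\ gx+wd_k),\qquad r_0=(g,\ gx+wm_k).$$
Then $1+x'x'^*=g^{-1}rr^*g^{-1}$. Multiplicativity of the determinant and $\log t\le t-1$ give
$$\Phi(x')-\Phi(x)=\tau\log(rr^*)\le2\|r\|_1-2\tau(1).$$
Since $\mathcal E_{k-1}m_k=0$, we have $\tau(r_0r_0^*)=\tau(1)+\|wm_k\|_2^2$. Therefore
$$2\|r\|_1\le\tau(1)+\tau(r_0r_0^*)+2\|wa_k\|_1\le2\tau(1)+5\omega_k .$$
Summing over $k$ proves (2.1). The choice $c=0$ gives $\Phi(\zeta)\le5\omega$, and hence $\nu(\zeta)\le5\omega/\log2$.

We now use $c$ to detect the conditional mean. Let $z=\zeta\mathbf 1(|\zeta|\le1)$ and $\rho=\operatorname{rk}(\zeta-z)$, so that $\|z\|_2^2+\rho=\nu(\zeta)$. Let $c$ be the partial isometry in the polar decomposition of $\mathcal E_0z$. The function $\varphi(s)=\Phi(c+sz)$ satisfies
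$$\varphi'(0)=\operatorname{Re}\tau(c^*z)=\|\mathcal E_0z\|_1 .$$
With $x=c+sz$ and $R=(1+x^*x)^{-1}$,
$$\varphi''(s)=2\tau(Rz^*z)-\|R^{1/2}(x^*z+z^*x)R^{1/2}\|_2^2\ge-4\|z\|_2^2 .$$
Moreover $\mu_{t+\rho}(c+z)\le\mu_t(c+\zeta)$ and $\|c+z\|_\infty\le2$, so $\Phi(c+z)\le\Phi(c+\zeta)+\rho\log5$. By Taylor's formula and (2.1),
$$\|\mathcal E_0z\|_1\le5\omega+2\|z\|_2^2+\rho\log5\le20\,\omega .$$
Take $m=z-\mathcal E_0z$ and $a=\mathcal E_0z+(\zeta-z)$. It remains to note that $\|z\|_2^2+\|\zeta-z\|_{\log}\le\Phi(\zeta)/\log2$. ∎

Applied to triangular matrices, this bound becomes a stability estimate.

**Proposition 2.2.** *Let $(d_k),(d'_k),(e_k)$ be adapted sequences in $L_0$, and let $Z,Z'$ be the products associated with the first two. For $0<\theta\le1$,*
$$\kappa_0\Big(\sum_kZ_{0,k-1}\,e_k\,Z'_{k,n}\Big)\lesssim\sum_k\big(\kappa(\theta d_k)+\kappa(\theta d'_k)\big)+C_\theta\sum_k\kappa(e_k). \tag{2.2}$$
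*In particular,*
$$\kappa_0(Z_{0,n}-Z'_{0,n})\lesssim\sum_k\kappa(\theta d_k)+C_\theta\sum_k\kappa(d_k-d'_k). \tag{2.3}$$

*Proof.* Let $W$ be the sum on the left of (2.2). Let $A$ be the first sum on the right, and $B=\sum_k\kappa(e_k)$. Define $\lambda>1$ by $\log(1+\lambda)=\theta^{-2}$. Then $\lambda W$ is the $(1,2)$ entry of $\prod_k(1+G_k)$, where
$$G_k=\begin{pmatrix}d_k&\lambda e_k\\0&d'_k\end{pmatrix}.$$
Decompose $\theta d_k$, $\theta d'_k$ and $e_k$ by Lemma 1.1, and delete the parts measured by the rank. This changes the product by an operator of rank at most $2A+2B$. What remains of $(G_k)$ is a standard sequence with $\omega\le2\theta^{-2}A+2\lambda^2B$. By Theorem 2.1,
$$\lambda W=m+a+j,\qquad \mathcal E_0m=0,\quad \|m\|_2^2+\|a\|_{\log}\le30\omega,\quad \operatorname{rk}j\le2A+2B .$$
Split $a$ at $|a|=\lambda$. Since $\min(t/\lambda,1)\le\theta^2\log(1+t)$ and $\lambda^{-2}\le\theta^2$, Lemma 1.1 gives
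$$\kappa_0(W)\lesssim A+B+\theta^2\omega\lesssim A+\lambda^2B.$$
For (2.3) take $e_k=d_k-d'_k$ and use Corollary 1.2(i). ∎

**Lemma 2.3.** *Let $(d_k)$ be standard, $\rho_k,\gamma_k\in L_2(\mathcal M_k)$ and $p<q$. Consider the matrix and the column*
$$\Gamma=\big(\mathbf 1_{j<k}\,\rho_jZ_{j,k-1}\gamma_k\big)_{p<j,k\le q},\qquad \Gamma'=(\rho_jZ_{j,q})_{p<j\le q}.$$
*Both $\Phi(\Gamma)$ and $\Phi(\Gamma')$ are at most $5\sum_{p<k\le q}(\omega_k+\|\rho_k\|_2^2+\|\gamma_k\|_2^2)$.*

*Proof.* Adjoin independent signs $\varepsilon_k$, with $\varepsilon_k$ revealed at time $k$. Use matrix units indexed by $0$ and by two copies $k',k''$ of each $k$. The sequence
$$G_k=\varepsilon_k\,e_{k',0}\otimes\rho_k+e_{0,0}\otimes d_k+\varepsilon_k\,e_{0,k''}\otimes\gamma_k$$
is standard. Up to multiplication by diagonal matrices of signs, $\Gamma$ and $\Gamma'$ are corners of $\prod_{p<k\le q}(1+G_k)-1$. Apply Theorem 2.1. ∎

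The next lemma is our substitute for stopping times.

**Lemma 2.4.** *Let $(d_k)$ be standard and $0<\delta\le1$. There are adapted sequences $(y_k)$ and $(b_k)$ with $y_0=0$ such that, writing $\Delta y_k=y_k-y_{k-1}$,*
$$d_k=\Delta y_k+b_k,\qquad \|y_k\|_\infty\le\delta,\qquad \sum_k\|b_k\|_1\le\omega/\delta,\qquad \sum_k\|\Delta y_k\|_2^2\le4\omega .$$

*Proof.* Let $y_{k-1}+m_k=u|x|$ be the polar decomposition. Put $y_k=u(|x|\wedge\delta)$ and $r_k=u(|x|-\delta)_+$. By orthogonality,
$$\|y_{k-1}\|_2^2+\|m_k\|_2^2=\|x\|_2^2=\|y_k\|_2^2+2\delta\|r_k\|_1+\|r_k\|_2^2 .$$
Thus $\sum_k(2\delta\|r_k\|_1+\|r_k\|_2^2)\le\sum_k\|m_k\|_2^2$. Since $\Delta y_k=m_k-r_k$, we may take $b_k=a_k+r_k$. ∎

We now show that the terms of order at least two in a product are essentially dominated by a single increasing process. This will be needed for the logarithm. Define the *size* of a family $(x_{p,q})_{p<q}$ as the supremum of $\sum_i\kappa_{p_{i-1}}(x_{p_{i-1},p_i})$ over all $p_0<p_1<\cdots$.

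**Proposition 2.5.** *For $\Omega,\varepsilon>0$ there is a constant $C(\Omega,\varepsilon)$ with the following property. For every standard sequence with $\omega\le\Omega$, there are $v_k\in L_1^+(\mathcal M_k)$ and $\beta_{p,q}\in L_1(\mathcal M_q)$ such that*
$$\sum_k\tau(v_k)\le C(\Omega,\varepsilon),\qquad \beta_{p,q}\prec\sum_{p<k\le q}v_k,$$
*and the family $Z_{p,q}-1-\sum_{p<k\le q}d_k-\beta_{p,q}$ has size $\lesssim\varepsilon$.*

*Proof.* For adapted sequences $e,f$ put
$$B_{p,q}(e,f)=\sum_{p<j<k\le q}e_jZ_{j,k-1}f_k .$$
Then $Z_{p,q}-1-\sum_{p<k\le q}d_k=B_{p,q}(d,d)$. We replace the two arguments in turn by sequences summable in $L_1$. All parameters below depend only on $\Omega$ and $\varepsilon$.

*Step 1.* Write $d=\Delta y+b$ by Lemma 2.4 at level $\delta$. Both $\sum_{j<k\le q}Z_{j,k-1}d_k$ and $\sum_{j<k\le q}d_kZ_{k,q}$ equal $Z_{j,q}-1$. Hence
$$B_{p,q}(\Delta y,d)=\sum_{p<k\le q}(y_{k-1}-y_p)\,d_kZ_{k,q}.$$
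By (2.2) this family has size $\lesssim(\theta+C_\theta\delta)\Omega$. Choose $\theta$ and then $\delta$ so that this bound is at most $\varepsilon$. Put $\Omega'=\Omega+\Omega/\delta$.

*Step 2.* Write $d=\Delta y'+b'$ by Lemma 2.4 at a second level $\delta'$. Put $W_k=\sum_{p<j\le k}b_jZ_{j,k}$, so that $W_k=W_{k-1}(1+d_k)+b_k$ and $B_{p,q}(b,f)=\sum_{p<k\le q}W_{k-1}f_k$. Summing the identity
$$W_ky'_k-W_{k-1}y'_{k-1}=W_{k-1}\Delta y'_k+W_{k-1}d_ky'_k+b_ky'_k$$
gives
$$B_{p,q}(b,d)=B_{p,q}(b,c)-B_{p,q}(b,f)+W_qy'_q-\sum_{p<k\le q}b_ky'_k, \tag{2.4}$$
where $c_k=b'_k-m_k\Delta y'_k$ and $f_k=m_ky'_{k-1}+a_ky'_k$.

The last term of (2.4) has size $\lesssim\delta'\Omega'$. Next, $W_k$ is the $(1,2)$ entry of the product associated with the sequence $\begin{pmatrix}0&b_k\\0&d_k\end{pmatrix}$. Since $\kappa(f_k)\lesssim\delta'\omega_k$, inequality (2.2) with middle terms $e_{2,2}\otimes f_k$ shows that $B(b,f)$ has size $\lesssim(\theta'+C_{\theta'}\delta')\Omega'$.

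To treat $W_qy'_q$, write $b_j=u_j|b_j|$ and $\rho_j=|b_j|^{1/2}$, and let $R$ be the row $(u_j\rho_j)_{p<j\le q}$. Then $W_q=R\Gamma'$ in the notation of Lemma 2.3. By Corollary 1.2(iii),
$$\kappa_p(W_qy'_q)\lesssim\nu(\sqrt{\delta'}R)+\nu(\sqrt{\delta'}\,\Gamma')\le\delta'\sum_{p<j\le q}\|b_j\|_1+\frac{\Phi(\Gamma')}{\log(1+1/\delta')}.$$
By Lemma 2.3 with $\gamma_k=0$, this family has size $\lesssim(\delta'+1/\log(1+1/\delta'))\,\Omega'$. Choose $\theta'$ and then $\delta'$ so that all three bounds are at most $\varepsilon$.

*Step 3.* We have $\sum_k\|c_k\|_1\le\Omega/\delta'+2\Omega$. Write $c_k=\gamma_k|c_k|^{1/2}$ with $\|\gamma_k\|_2^2=\|c_k\|_1$, and let $T$ be the column $(|c_k|^{1/2})_{p<k\le q}$. Then $B_{p,q}(b,c)=R\Gamma T$. Put
$$\beta_{p,q}=R\,\Gamma\,\mathbf 1(|\Gamma|\le L)\,T,\qquad v_k=L(|b_k^*|+|c_k|).$$
Then $\beta_{p,q}\prec L(RR^*+T^*T)=\sum_{p<k\le q}v_k$. The rank of $B_{p,q}(b,c)-\beta_{p,q}$ is at most $\Phi(\Gamma)/\log(1+L^2)$. By Lemma 2.3 this family has size at most $\varepsilon$ when $L$ is large. ∎

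### 2.2. Arrays: definitions and basic properties

We return to continuous time. An *array* is a family $\xi_{s,t}\in L_0(\mathcal M_t)$, $s<t$. We write $\kappa(\xi_I)=\kappa_{I^-}(\xi_I)$ and
$$N_\sigma(\xi)=\sum_{I\in\sigma}\kappa(\xi_I),\qquad N(\xi)=\limsup_\sigma N_\sigma(\xi).$$
The array is *bounded* if $N(\lambda\xi)\to0$ as $\lambda\to0$. It is *negligible* if $N(\xi)=0$. We write $\xi\sim\eta$ if $\xi-\eta$ is negligible. By Corollary 1.2, the bounded arrays form a $*$-algebra under pointwise operations, $N$ is finite on it, and the negligible arrays form an ideal.

The array is *additive* if it is the array $dX$ of increments of a process. It is *multiplicative* if $(1+\xi_{r,s})(1+\xi_{s,t})=1+\xi_{r,t}$. Semimartingales and multiplicative semimartingales correspond to the bounded arrays of these two kinds.

For an interval $I$ with endpoints in $\sigma$ put
$$S^\sigma_I\xi=\sum_{J\in\sigma,\,J\subset I}\xi_J,\qquad P_I^\sigma\xi=\prod_{J\in\sigma,\,J\subset I}(1+\xi_J)-1 .$$
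The *defect* of $\xi$ is
$$D(\xi)=\limsup_\sigma\ \sup_{\sigma'\supset\sigma}\ \sum_{I\in\sigma}\kappa_{I^-}\big(P_I^{\sigma'}\xi-S_I^{\sigma'}\xi\big).$$
Applying (2.3) and Corollary 1.2(ii) on each $I\in\sigma$, we get
$$D(\xi)\lesssim D(\eta)+N(\theta\xi)+C_\theta N(\xi-\eta). \tag{2.5}$$
None of these quantities changes when $\mathcal M$ is replaced by $\mathcal M_{\mathcal U}$.

### 2.3. A monotonicity argument

A *control* is an adapted increasing process $V$ in $L_1^+$ with $V_0=0$. We write $\beta\prec dV$ if $\beta_I\prec V_I$ for all $I$. An array is *controlled* if it has the form $dM+\beta$, where $M$ is an $L_2$-martingale with $M_0=0$ and $\beta\prec dV$ for some control $V$.

**Proposition 2.6.** *Every controlled array $\eta$ has $D(\eta)=0$.*

*Proof.* Let $\eta=dM+\beta$ with $\beta\prec dV$. Put $L=\|M_1\|_2^2+\tau(V_1)+1$ and fix $0<\varepsilon\le1$.

For each partition $\pi$, apply Lemma 2.4 at level $\varepsilon$ to $(M_J)_{J\in\pi}$. This gives $y^\pi$ and $b^\pi$. For $t\in\pi$ put
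$$W_t^\pi=V_t+\sum_{J\subset(0,t]}\big(|b^\pi_J|+|b_J^{\pi*}|\big).$$
These elements are bounded in $L_1$, uniformly in $\pi$. Passing to $\mathcal M_{\mathcal U}$, we obtain an adapted process $y$ and a control $W$ with
$$\|y_t\|_\infty\le\varepsilon,\qquad \gamma:=\eta-dy\prec dW,\qquad \beta\prec dW.$$

Next we make the control bounded. For $K>0$ put
$$r_t=(1+W_t/K)^{-1},\qquad V'_t=K(1-r_t),\qquad \gamma'_{s,t}=r_t\gamma_{s,t}r_t.$$
With $w=W_{s,t}/K$, the resolvent identity gives $r_s-r_t=r_twr_t+r_twr_swr_t\ge r_twr_t$. So $V'$ is a control bounded by $K$, and $\gamma'\prec dV'$. Since $(1-r_t)^2\le1-r_1$, the Cauchy–Schwarz inequality gives, for every $\sigma$,
$$\sum_{I\in\sigma}\|\gamma_I-\gamma'_I\|_1\le2\,\tau(W_1)^{1/2}\,\tau\big((1-r_1)W_1\big)^{1/2}.$$
Choose $K$ so that this is at most $\varepsilon$. The array $\eta'=dy+\gamma'$ then satisfies $N(\eta-\eta')\lesssim\varepsilon$. It can also be written $\eta'=dM+\beta'$, where
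$$\beta'\prec dW',\qquad W'=2W+V',\qquad \sum_{I\in\sigma}\big(\|M_I\|_2^2+\|\beta'_I\|_1\big)\le L .$$

Now consider
$$Q(\sigma)=\sum_{I\in\sigma}\tau\big(V'_{I^-}(M_IM_I^*+W'_I)\big)\le K\big(\|M_1\|_2^2+\tau(W'_1)\big).$$
Let $\sigma'\supset\sigma$. Below, $I$ runs over $\sigma$, and $J,J'$ run over the intervals of $\sigma'$ inside $I$. By the martingale property,
$$\Delta:=Q(\sigma')-Q(\sigma)=\sum_I\sum_J\tau\big(V'_{I^-,J^-}(M_JM_J^*+W'_J)\big)\ge0 .$$
So $Q$ is increasing and bounded, and $\sup_{\sigma'}\Delta\to0$ along $\sigma$.

Group the terms of order at least two in the product according to their second factor:
$$P_I^{\sigma'}\eta'-S_I^{\sigma'}\eta'=\sum_Je_J\prod_{J'>J}(1+\eta'_{J'}),\qquad e_J=(y_{J^-}-y_{I^-}+B_J)\,\eta'_J,\qquad B_J=\sum_{J'<J}\gamma'_{J'} .$$
Since $B_J\prec V'_{I^-,J^-}\le K$, we have $B_J^*B_J\le KV'_{I^-,J^-}$. Hence
$$\sum_{I,J}\|B_JM_J\|_2^2\le K\Delta,\qquad \sum_{I,J}\|B_J\beta'_J\|_1\le\big(K\Delta\,\tau(W'_1)\big)^{1/2}.$$
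By Lemma 1.1,
$$\sum_{I,J}\kappa_{J^-}(e_J)\lesssim\varepsilon L+K\Delta+\big(K\Delta\,\tau(W_1'))^{1/2}.$$
Applying (2.2) on each $I$ gives $D(\eta')\lesssim(\theta+C_\theta\varepsilon)L$. By (2.5) the same bound holds for $D(\eta)$. Let $\varepsilon\to0$ and then $\theta\to0$. ∎

### 2.4. Additive and multiplicative arrays

**Theorem 2.7.** *If $\xi$ is bounded and either additive or multiplicative, then $D(\xi)=0$.*

*Proof.* By (2.5) and Proposition 2.6, it suffices to find, for each $\varepsilon>0$, a controlled array $\eta$ over $\mathcal M_{\mathcal U}$ with $N(\xi-\eta)\lesssim\varepsilon$.

Choose $0<\lambda\le1$ with $N(\lambda\xi)<\varepsilon$. For every sufficiently fine $\pi$, Lemma 1.1 gives $\xi_J=m_J+a_J+j_J$ for $J\in\pi$, where $\sum_J\operatorname{rk}j_J\le2\varepsilon$ and $d_J=m_J+a_J$ is standard with $\omega\le\Omega:=2\varepsilon/\lambda^2$.

Suppose that $\xi$ is multiplicative. If $s<t$ are points of $\pi$, then $1+\xi_{s,t}$ differs from $\prod_{J\subset(s,t]}(1+d_J)$ by rank at most $\sum_{J\subset(s,t]}\operatorname{rk}j_J$. Let $v_J$ and $\beta_{s,t}$ be given by Proposition 2.5. If $\xi$ is additive, take instead $v_J=0$ and $\beta_{s,t}=0$. In both cases put
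$$M_t^\pi=\sum_{J\subset(0,t]}m_J,\qquad V_t^\pi=\sum_{J\subset(0,t]}\big(v_J+|a_J|+|a_J^*|\big),\qquad \beta^\pi_{s,t}=\beta_{s,t}+\sum_{J\subset(s,t]}a_J .$$
Then $\beta^\pi_{s,t}\prec V^\pi_{s,t}$, and $\|M_1^\pi\|_2$ and $\tau(V_1^\pi)$ are bounded uniformly in $\pi$. For every $\sigma\subset\pi$,
$$\sum_{I\in\sigma}\kappa_{I^-}\big(\xi_I-M^\pi_I-\beta_I^\pi\big)\lesssim\varepsilon .$$
By 1.3, the array $\eta_I=(M_I^\pi+\beta^\pi_I)^\bullet$ is controlled, and $N_\sigma(\xi-\eta)\lesssim\varepsilon$ for every $\sigma$. ∎

## 3. The exponential and the logarithm

Let $\mathcal D$ be the space of arrays equivalent to $dX$ for some semimartingale $X$. We show that each equivalence class in $\mathcal D$ contains exactly one additive and one multiplicative array. We then show that $\mathcal D$ is an algebra and solve the linear equation.

### 3.1. The correspondence

Put
$$D_0(\xi)=\limsup_\sigma\ \sup_{\sigma'\supset\sigma}\ \sum_{I\in\sigma}\kappa_{I^-}\big(S_I^{\sigma'}\xi-\xi_I\big).$$

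**Lemma 3.1.** *A bounded array $\xi$ lies in $\mathcal D$ if and only if $D_0(\xi)=0$. If $\xi\sim dX$, then $S_{s,t}^\sigma\xi\to X_{s,t}$ in measure. If $\xi^n\in\mathcal D$ and $N(\xi-\xi^n)\to0$, then $\xi\in\mathcal D$.*

*Proof.* By Corollary 1.2(ii), the sums of a negligible array tend to $0$, and
$$D_0(\xi)\lesssim D_0(\eta)+N(\xi-\eta).$$
This proves the second assertion and the necessity in the first.

Suppose that $D_0(\xi)=0$. For $s,t\in\sigma\subset\sigma'$ we have
$$\kappa_s\big(S^{\sigma'}_{s,t}\xi-S_{s,t}^\sigma\xi\big)\lesssim\sum_{I\in\sigma}\kappa_{I^-}\big(S_I^{\sigma'}\xi-\xi_I\big).$$
So the sums converge in measure to an additive array $dX$. Passing to the limit in $\sigma'$ gives $N(dX-\xi)\le D_0(\xi)=0$. In particular $dX$ is bounded.

The last assertion follows from the estimate for $D_0$ and from $N(\lambda\xi)\lesssim N(\lambda\xi^n)+N(\xi-\xi^n)$ for $\lambda\le1$. ∎

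**Theorem 3.2.** (i) *Let $X$ be a semimartingale and $\xi\sim dX$. Then $1+P^\sigma_{s,t}\xi$ converges in measure to a limit $\operatorname{Exp}_{s,t}(X)$ which depends only on $X$. The array $\operatorname{Exp}(X)-1$ is multiplicative and equivalent to $dX$.*

(ii) *Every bounded multiplicative array lies in $\mathcal D$.*

*Proof.* (i) By (2.3), $P^\sigma_{s,t}\xi-P^\sigma_{s,t}(dX)\to0$. So we may take $\xi=dX$, and then $S_I^{\sigma'}\xi=\xi_I$. For $s,t\in\sigma\subset\sigma'$, apply (2.3) to the sequences $(\xi_I)$ and $(P_I^{\sigma'}\xi)$:
$$\kappa_s\big(P^{\sigma'}_{s,t}\xi-P_{s,t}^\sigma\xi\big)\lesssim N_\sigma(\theta\xi)+C_\theta\sum_{I\in\sigma}\kappa_{I^-}\big(P_I^{\sigma'}\xi-\xi_I\big).$$
Since $\xi$ is bounded and $D(\xi)=0$, the net of products is Cauchy. Its limit $\zeta$ is a multiplicative array, and $N(\zeta-\xi)\le D(\xi)=0$.

(ii) For a multiplicative array $\zeta$ we have $P_I^{\sigma'}\zeta=\zeta_I$. Thus $D_0(\zeta)=D(\zeta)=0$, and Lemma 3.1 applies. ∎

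*Proof of Theorem 0.2.* By Theorem 3.2(i), $\operatorname{Exp}(X)$ is a multiplicative semimartingale, and Lemma 3.1 gives $\operatorname{Log}\operatorname{Exp}(X)=X$. Conversely, let $Z$ be a multiplicative semimartingale. By Theorem 3.2(ii) and Lemma 3.1, $X=\operatorname{Log}(Z)$ exists and $Z-1\sim dX$. Theorem 3.2(i) with $\xi=Z-1$ gives $\operatorname{Exp}(X)=Z$. ∎

### 3.2. Brackets and functional calculus

Let $X,Y$ be semimartingales. Theorem 2.7, applied to $e_{1,2}\otimes dX+e_{2,3}\otimes dY$, says that
$$\lim_\sigma\ \sup_{\sigma'\supset\sigma}\ \sum_{I\in\sigma}\kappa_{I^-}\Big(\sum_{J'<J}X_{J'}Y_J\Big)=0, \tag{3.1}$$
where $J',J$ run over the intervals of $\sigma'$ inside $I$.

**Proposition 3.3.** *The space $\mathcal D$ is a $*$-algebra. In particular $[X,Y]$ exists in measure, is a semimartingale, and satisfies $d[X,Y]\sim dX\,dY$. Moreover, let $\xi\in\mathcal D$ be self-adjoint and $f(x)=\alpha x+x^2g(x)$ with $g:\mathbb R\to\mathbb C$ continuous. Then $f(\xi)\in\mathcal D$.*

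*Proof.* We have
$$X_IY_I-\sum_JX_JY_J=\sum_{J'<J}X_{J'}Y_J+\Big(\sum_{J'<J}Y_{J'}^*X_J^*\Big)^* .$$
By (3.1), $D_0(dX\,dY)=0$, and Lemma 3.1 applies.

For the last assertion let $K\ge1$, and choose a polynomial $g_0$ with $|g-g_0|\le\delta$ on $[-K,K]$. Splitting at $|\xi_I|=K$ and using Lemma 1.1, we get
$$N\big(f(\xi)-\alpha\xi-\xi^2g_0(\xi)\big)\lesssim N(\xi/K)+\delta K^2N(\xi).$$
This can be made arbitrarily small, so $f(\xi)\in\mathcal D$ by Lemma 3.1. ∎

**Remark 3.4.** The array $\operatorname{Exp}(X)\operatorname{Exp}(Y)-1$ is equivalent to $dX+dY+dX\,dY$. Yor's formula therefore takes the form of a Trotter formula:
$$\lim_\sigma\prod_{I\in\sigma}\operatorname{Exp}_I(X)\operatorname{Exp}_I(Y)=\operatorname{Exp}_{0,1}\big(X+Y+[X,Y]\big).$$

### 3.3. The linear equation

As in Davie's approach to rough equations [Da], we define solutions by their local errors. For unbounded processes the error is measured relative to the current value.

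**Definition 3.5.** An adapted process $Y$ in $L_0$ is a *solution* of $dY=Y\,dX$ if the array
$$\rho_{s,t}=(1+Y_sY_s^*)^{-1/2}\,\big(Y_t-Y_s-Y_sX_{s,t}\big)$$
is negligible.

Every uniformly bounded adapted process $Y$ satisfying (0.2) is a solution. Indeed, Corollary 1.2 shows that $Y$ is a semimartingale. Moreover $Y_I-Y_{I^-}X_I=\lim_{\sigma'}\sum_{J'<J}Y_{J'}X_J$, and this array is negligible by (3.1).

*Proof of Theorem 0.1.* The products converge by Theorem 3.2. The logarithmic estimate follows from Theorem 2.1 and Fatou's lemma. Put $\zeta=\operatorname{Exp}(X)-1$ and $Z_t=\operatorname{Exp}_{0,t}(X)$, with $Z_0=1$.

*Existence.* For $Y=yZ$ we have
$$\rho_{s,t}=(1+Y_sY_s^*)^{-1/2}Y_s\,(\zeta_{s,t}-X_{s,t}),$$
which is negligible by Corollary 1.2(i). Furthermore,
$$Z_t-1-\sum_{I\subset(0,t]}Z_{I^-}X_I=\sum_{I\subset(0,t]}Z_{I^-}(\zeta_I-X_I).$$
By (2.2), $\kappa_0$ of this sum is $\lesssim N_\sigma(\theta\zeta)+C_\theta N_\sigma(\zeta-dX)$. This proves (0.2).

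*Uniqueness.* Let $Y$ be a solution and $g_s=(1+Y_sY_s^*)^{-1/2}$. Since $g_s^{-1}=Y_sY_s^*g_s+g_s$, we have
$$Y_t=Y_s(1+X_{s,t}+e_{s,t})+f_{s,t},\qquad e_{s,t}=Y_s^*g_s\rho_{s,t},\qquad f_{s,t}=g_s\rho_{s,t}.$$
The operators $Y_s^*g_s$ and $g_s$ are contractions in $\mathcal M_s$, so $e$ and $f$ are negligible. Iterating over the intervals of $\sigma$ in $(0,t]$ gives
$$Y_t=y\prod_I(1+X_I+e_I)+\sum_If_I\prod_{J>I}(1+X_J+e_J).$$
The first term tends to $yZ_t$ by Theorem 3.2(i). The second tends to $0$ by (2.2).

*Small mesh.* Let $X$ be right continuous in measure. Choose $\sigma_0$ containing $s,t$ such that the products over all refinements of $\sigma_0$ are close to the limit. Let $\sigma$ contain $s,t$ and have small mesh. Passing from $\sigma$ to $\sigma\cup\sigma_0$ replaces $X_{a,b}$ by $X_{a,b}+X_{a,u}X_{u,b}$, with $u\in\sigma_0$, in at most $\#\sigma_0$ factors. By Corollary 1.2(ii),
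$$\sup_\sigma N_\sigma(\theta\,dX)\lesssim N(\theta\,dX).$$
In particular the increments of $X$ are bounded in measure, so $X_{a,u}X_{u,b}\to0$ with the mesh. By (2.3), the difference of the products over $\sigma$ and $\sigma\cup\sigma_0$ tends to $0$. ∎

## 4. Unitary evolutions

We first identify the unitary exponentials and then specialize to stationary noises.

### 4.1. The structure equation

*Proof of Theorem 0.3.* (i) Let $U$ be an adapted unitary process with $U_0=1$, and put $\zeta_{s,t}=U_s^*U_t-1$. Then $\|\mathcal E_s\zeta_{s,t}\|_1=\|\mathcal E_sU_{s,t}\|_1$ and
$$\|\zeta_{s,t}\|_2^2=-2\operatorname{Re}\tau(\zeta_{s,t})\le2\|\mathcal E_s\zeta_{s,t}\|_1. \tag{4.1}$$
Hence $\kappa_s(\lambda\zeta_{s,t})\lesssim\lambda\|\mathcal E_sU_{s,t}\|_1$ for $0<\lambda\le1$. Conversely, $\|\zeta_{s,t}-h(\zeta_{s,t})\|_1\le2\nu(\zeta_{s,t})$ because $\|\zeta_{s,t}\|_\infty\le2$. So $\|\mathcal E_sU_{s,t}\|_1\le2\kappa_s(\zeta_{s,t})$. The sums $\sum_I\|\mathcal E_{I^-}U_I\|_1$ increase under refinement. Therefore $U$ is a quasimartingale exactly when the multiplicative array $\zeta$ is bounded.

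By Theorem 0.2, it remains to show that $\operatorname{Exp}(X)$ is unitary if and only if $X+X^*+[X,X^*]=0$. Put $\xi=dX$ and
$$e=\xi+\xi^*+\xi\xi^*=(1+\xi)(1+\xi)^*-1.$$
By Proposition 3.3 and Lemma 3.1, the structure equation holds exactly when $e$ is negligible. If $1+\zeta=\operatorname{Exp}(X)$ is unitary, then $e\sim\zeta+\zeta^*+\zeta\zeta^*=0$.

Conversely, let $e$ be negligible. Since $\mathcal M_t$ is finite, we may write $1+\xi_I=(1+f_I)u_I$, where $u_I\in\mathcal M_{I^+}$ is unitary and $f=(1+e)^{1/2}-1$. We have $|f|\le|e|$ and $2f=e-f^2$, so $f$ is negligible by Corollary 1.2(iii). From $u-1=\xi-fu$ we get
$$\|u_I-1\|_2^2\le4\nu(u_I-1)\lesssim\kappa(\xi_I)+\kappa(e_I).$$
By Corollary 1.2(iii) again,
$$\kappa_{I^-}\big(f_I(u_I-1)\big)\lesssim\theta^{-2}\kappa(e_I)+\theta^2\|u_I-1\|_2^2,\qquad 0<\theta\le1.$$
Thus $\xi-(u-1)=f+f(u-1)$ is negligible. By Theorem 3.2(i), $\operatorname{Exp}_{s,t}(X)$ is the limit in measure of the unitaries $\prod_Iu_I$, so it is unitary.

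(ii) By Proposition 3.3, $e^{i\,dH}-1\in\mathcal D$. By Theorem 3.2(i), the products converge in measure to a multiplicative semimartingale. They are unitary, so they converge in $L_2$ and their limit is unitary. It is a quasimartingale by the first part of the proof. ∎

### 4.2. Stone's theorem for integrable generators

Let $(\mathcal M_t)_{t\ge0}$ be a filtration, and let $(T_s)$ be a group of trace-preserving automorphisms which fixes $\mathcal M_0$ pointwise. Assume that
$$T_s(\mathcal M_t)\subset\mathcal M_{s+t},\qquad \mathcal E_sT_s(x)=\mathcal E_0(x)\qquad(s,t\ge0,\ x\in\mathcal M_t).$$
This holds for every white noise in the sense of [Kö].

A *unitary cocycle* is a strongly continuous adapted unitary process with $u_{s+t}=u_sT_s(u_t)$. Then $\mathcal E_0(u_t)=e^{tg}$ is a contraction semigroup whose generator $g$ is affiliated with $\mathcal M_0$. A *centred cocycle* is an adapted process $c$ in $L_2$ with $c_{s+t}=c_s+T_s(c_t)$ and $\mathcal E_0c_t=0$.

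**Corollary 4.1.** *Consider the processes $b_t=c_t+tg$, where $c$ is a centred cocycle, $g\in L_1(\mathcal M_0)$ and $b+b^*+[b,b^*]=0$. The exponential maps them bijectively onto the unitary cocycles whose generator lies in $L_1(\mathcal M_0)$.*

Up to taking adjoints, this is the main theorem of [Kö] with the boundedness of $g$ and of $\mathcal E_0(c_1^*c_1+c_1c_1^*)$ removed. We do not treat generators outside $L_1$, about which Köstler also asks.

*Proof.* For any unitary cocycle with generator $g$,
$$\frac{e^{tg}-1}{t}=\Big(\frac1t\int_0^te^{rg}\,dr\Big)g, \tag{4.2}$$
and the first factor is a contraction which tends strongly to $1$.

A process $b$ as in the statement is a semimartingale on bounded intervals. By Theorem 0.3, $u_t=\operatorname{Exp}_{0,t}(b)$ is a unitary quasimartingale, and clearly $\operatorname{Exp}_{s,s+t}(b)=T_s(u_t)$. Partitions with equal steps give $\|\mathcal E_0u_t-1\|_1=O(t)$. So $u$ is strongly continuous by (4.1), and its generator is integrable by (4.2) and Fatou's lemma.

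Conversely, let $u$ have generator $g\in L_1$. By (4.2), $\|e^{tg}-1\|_1\le t\|g\|_1$, so $u$ is a quasimartingale. Its logarithm $b$ satisfies the structure equation and $b_{s+t}=b_s+T_s(b_t)$. In the sums defining $b_t$, the conditional means add up to $\sum_I(e^{|I|g}-1)$, which tends to $tg$ in $L_1$. The remaining part is centred and, by (4.1), bounded in $L_2$. Hence $b_t-tg$ is a centred cocycle. ∎

## 5. Counterexamples

We prove the two parts of Theorem 0.4 in turn.

### 5.1. The case $p<2$

We begin in discrete time. Let $n\ge5$ and $c>0$, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent signs. Give $\mathcal A=M_{2n+1}\otimes L_\infty(\{\pm1\}^n)$ its normalized trace, and index the matrix units as in Lemma 2.3. Put
$$d_k=c\,\varepsilon_k(e_{k',0}+e_{0,k''}),\qquad x=\sum_kd_k.$$
Then $\operatorname{rk}x\le1/n$ and $\|x\|_p\le c\,n^{1/2-1/p}$. The product
$$Z=\prod_k(1+d_k)=1+x+c^2\sum_{j<k}\varepsilon_j\varepsilon_k\,e_{j',k''}$$
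is invertible. Up to signs, one of its corners is $c^2$ times the triangular matrix of ones of size $n-1$, whose inverse has norm at most $2$. Hence $\mu_{1/3}(Z)\ge c^2/2$.

Now choose such data $(\mathcal A_i,x_i,Z_i)$ inductively, inside $\mathcal M=\bar\bigotimes_i\mathcal A_i$. First take $c_i$ with
$$c_i^2/2\ge i\,\|(Z_1\cdots Z_{i-1})^{-1}\|_\infty .$$
Then take $n_i\ge12\cdot2^i$ so large that $\|x_i\|_{2-1/i}\le2^{-i}$. Let $\mathcal M_0$ be generated by the matrix algebras. Reveal the signs of $\mathcal A_i$ one at a time during $(1-2^{1-i},1-2^{-i}]$. The martingale $X_t=\mathcal E_t(\sum_ix_i)$ is bounded in $L_p$ for all $p<2$.

Let $\sigma$ contain $1-2^{-i}$ and all earlier jump times, but no point of $(1-2^{-i},1)$. Then
$$\prod_{I\in\sigma}(1+X_I)=Z_1\cdots Z_i\Big(1+\sum_{l>i}x_l\Big).$$
We have $\mu_{1/3}(Z_1\cdots Z_i)\ge i$ and $\operatorname{rk}(\sum_{l>i}x_l)\le1/12$. So $\mu_{1/4}$ of this product is at least $i$. Every partition has such refinements for all large $i$, and their mesh may be taken to tend to $0$. This proves (i). ∎

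### 5.2. Lipschitz coefficients

In a II$_1$ factor $\mathcal R$ choose orthogonal projections $p_n$, $n\ge1$, with $\tau(p_n)=2^{-n}$. Split each $p_n$ into two projections of equal trace. Let $u$ and $v$ be partial isometries with initial projection $1-p_1$ which carry $p_{n+1}$ onto the first and the second half of $p_n$ respectively, for every $n$. The map $\alpha(y)=uyu^*+vyv^*$ is linear and bounded on every $L_p$, and
$$\alpha(p_{n+1})=p_n,\qquad p_n\alpha(y)p_n=\alpha(p_{n+1}yp_{n+1}).$$
Let $(\eta_n)$ be independent signs and $t_n=2^{-n}$. Let $\mathcal M_t$ be generated by $\mathcal R$ and the signs $\eta_n$ with $t_n\le t$, inside $\mathcal R\,\bar\otimes\,L_\infty(\{\pm1\}^{\mathbb N})$. Then
$$X_t=\sum_{t_n\le t}\eta_n\eta_{n+1}\,p_n$$
is a self-adjoint martingale of norm at most $1$. We understand the equation as
$$Y_t=Y_0+\lim_\sigma\sum_{I\subset(0,t]}\alpha(Y_{I^-})X_I\quad\text{in measure}.$$
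It implies that $Y$ is constant on each interval $[t_{n+1},t_n)$, and that
$$Y_{t_n}=Y_{t_{n+1}}+\eta_n\eta_{n+1}\,\alpha(Y_{t_{n+1}})\,p_n,\qquad Y_{t_{n+1}}p_n=Y_0p_n. \tag{5.1}$$

The bounded process $Y_t=\sum_{t_n\le t}\eta_np_n$ satisfies (5.1) with $Y_0=0$. If $\sigma$ contains $t_1,\dots,t_{n+1}$, its Riemann sums differ from $Y_t$ by an operator of rank at most $2^{-n}$. So all scalar multiples of $Y$ are solutions.

Suppose now that $Y$ is an adapted solution with $Y_0=1$, and put $z_n=\eta_np_nY_{t_n}p_n$. By (5.1), $z_n=\eta_np_n+\alpha(z_{n+1})$. Therefore
$$z_1=(\eta_1+\dots+\eta_n)\,p_1+\alpha^n(z_{n+1}).$$
The last term does not depend on $\eta_1,\dots,\eta_n$. So the distribution of $\operatorname{Re}z_1$ in $p_1\mathcal Mp_1$ is the convolution of the law of an $n$-step simple random walk with a probability measure. It gives mass $O(n^{-1/2})$ to each bounded interval. Letting $n\to\infty$ contradicts $z_1\in L_0(\mathcal M)$. This proves (ii). ∎

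## Appendix

Three questions are left open here. The first asks for the analogue of Doléans-Dade's explicit formula. The determinant is not continuous in measure, so this does not follow from Theorem 0.1.

**Problem 1.** Let $X$ be an $L_2$-martingale with $X_0=0$ and $\sum_{I\in\sigma}\|X_I\|_4^4\to0$. Is
$$\tau\log|\operatorname{Exp}_{0,1}(X)|=\operatorname{Re}\tau\big(X_1-\tfrac12[X,X]_1\big)\,?$$

**Problem 2.** Which noncommutative polynomial equations are well posed for every semimartingale? Theorems 0.1 and 0.4 give one equation on each side.

**Problem 3.** Theorem 2.1 uses the trace in an essential way. Which condition on $X$ replaces (0.1) for a filtration with a non-tracial state?
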